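\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{braket}
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\LARGE{\bf Optimal Uncertainty Relations for Orbital Angular Momentum in Smeared Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the optimal generalised uncertainty relations (GURs) for orbital angular momentum in the smeared-space model, in which matter is quantised at the scale $\hbar$ and geometry at a second scale $\beta\simeq10^{-61}\hbar$. Lake, Miller and Liang obtained such relations in schematic form and left open whether there is a minimum uncertainty of order $\beta$. For every isotropic smearing function we give attainable bounds for one, two and three components, together with the exact minimum uncertainty. This vanishes if and only if the smearing is Gaussian, so the expected minimum does not exist in general. We then allow the smearing function to be arbitrary and prove that $(\Delta L_z)^2\geq\beta|\av{L_z}|$ up to a critical angular momentum $4\hbar^2/\beta+O(\hbar)$, above which this inequality can be violated. At all angular momenta, $(\Delta L_z)^2+(\hbar+\beta)^2\geq3(\hbar\beta|\av{L_z}|/2)^{2/3}$, with optimal exponent and coefficient. The least variance is given in both regimes, and throughout the crossover, by a single function defined by the Mathieu equation, with relative error at most $50\beta/\hbar$. In particular, a mean angular momentum of at least $\hbar$ always implies an uncertainty of at least $\sqrt{\hbar\beta}$, which exceeds $\beta$ by thirty orders of magnitude.
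\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

Thought experiments that combine gravity with quantum mechanics suggest corrections to the Heisenberg uncertainty principle and a limit to the resolution of length \cite{Adler,Scardigli,Hossenfelder}. The resulting GURs are usually implemented by deforming the canonical commutators \cite{KMM}, and the consequences of this approach for angular momentum were studied in \cite{Bosso}. The smeared-space model \cite{Lake2019} instead assigns a quantum state $\ket{g}$, described by a ``smearing function'' $g$, to the background. Its fluctuations add to those of the particle and give minimum uncertainties in both position and momentum. The commutators keep their canonical form, with $\hbar$ replaced by $\hbar+\beta$.

Lake, Miller and Liang \cite{LML} extended the model to angular momentum and spin. Their GUR for orbital angular momentum has the form
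\begin{equation}\label{schematic}
\Delta L_x\,\Delta L_y\geq\dots\geq\frac{\hbar+\beta}{2}\,|\av{\hat L_z}|\,,
\end{equation}
where the dots stand for an expression in the variances and covariances of the matter, geometry and interaction parts of $\hat L_i$. These terms were not evaluated, so the only explicit bound is the Robertson bound on the right. The authors also expected a minimum uncertainty $\Delta L_i\gtrsim\beta$, which they listed as an open problem. The schematic form (\ref{schematic}) was retained in \cite{Qubits}, and later developments of the model \cite{POVM,Erlangen} have concentrated on position and momentum. Sharp relations are known for canonical angular momentum \cite{DSW}, and for position and momentum relative to a quantum reference frame \cite{JL}, but we know of none for smeared angular momentum.

Here we supply them. An isotropic smearing function defines an action $\beta_g\geq\beta$ through its second moments, and we show that the optimal form of (\ref{schematic}) is
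\begin{equation}\label{product}
\Delta L_x\,\Delta L_y\geq\frac{\hbar+\beta_g}{2}\,|\av{\hat L_z}|+\hbar(\beta_g-\beta)\,.
\end{equation}
The minimum uncertainty of a single component is $\sqrt{\hbar(\beta_g-\beta)}$, which is zero for Gaussian smearing.

Our main results require no symmetry or special shape of $g$. Let $\delta:=\beta/\hbar\leq1/100$. For every matter state and every smearing function with finite fourth moments, we prove the square-root law
\begin{equation}\label{sqrtlaw}
(\Delta L_z)^2\geq\beta\,|\av{\hat L_z}|\qquad\text{if}\quad|\av{\hat L_z}|\leq\frac{4\hbar^2}{\beta}-8\hbar\,,
\end{equation}
and, with no restriction on the mean, the cube-root law
\begin{equation}\label{cubelaw}
(\Delta L_z)^2+(\hbar+\beta)^2\geq3\left(\frac{\hbar\beta\,|\av{\hat L_z}|}{2}\right)^{2/3}.
\end{equation}
The first is attained at every integer multiple of $\hbar$ in its range, and the range is optimal to within $O(\hbar)$. The second is attained asymptotically. More generally, let $\mathcal V(L)$ be the infimum of $(\Delta L_z)^2$ over all matter states and smearing functions with $|\av{\hat L_z}|\geq L$. Then
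\begin{equation}\label{optimal}
1-50\,\delta\leq\frac{\mathcal V(L)}{\hbar^2F(\beta L/\hbar^2)}\leq1+\delta\,,\qquad L=\hbar,\,2\hbar,\,3\hbar,\dots\,,
\end{equation}
where
\begin{equation}\label{Mathieu}
F(y)=\inf_{q\geq0}\left[a_0(q)+\sqrt{y^2+4q^2}\,\right]
\end{equation}
and $a_0(q)$ is the lowest periodic eigenvalue of the Mathieu operator $-{\rm d}^2/{\rm d}\phi^2+2q\cos2\phi$.

Several ingredients come from quantum optics. The smeared operators are those at one output of a beam splitter, whose statistics for number-state inputs are well known \cite{CST}. A two-thirds power also governs the least number variance of Gaussian squeezed light \cite{BS}, and our trial states at large angular momentum are modelled on crescent states \cite{KY} and cubic phase states \cite{GKP}. We use number--angle inequalities from \cite{CN,BKW}, a setting in which Mathieu functions are familiar \cite{Opatrny}. To our knowledge, the optimisation over {\it both} input states, including non-Gaussian ones, and the resulting bounds (\ref{sqrtlaw})--(\ref{optimal}) are new.

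The paper is organised as follows. Section \ref{S2} explains where a minimum uncertainty can come from and Section \ref{S3} reviews the formalism. Isotropic smearing is treated in Section \ref{S4} and arbitrary smearing in Section \ref{S5}. Section \ref{S6} gives our conclusions and some open questions. Auxiliary results are proved in Appendices \ref{AppA} and \ref{AppB}.

\section{Conceptual Problems for a Minimum Angular Momentum Uncertainty}\label{S2}

On the full Hilbert space of matter and geometry, $\hat L_z$ has a complete set of normalisable eigenvectors. No relation between operators can therefore force $\Delta L_z>0$, and this includes the generalised algebra of \cite{LML}. A positive bound must come from a restriction on the states. The model provides one: in the separable formulation of \cite{LML}, smeared states are products $\ket{\psi}\otimes\ket{g}$.

The same restriction applies to states prepared by measurement, since a measurement in the model ends with ``re-smearing'', which attaches a new copy of $\ket{g}$ to the matter state. This procedure was not specified for angular momentum in \cite{LML}. However, any version of it produces a state $\rho\otimes\ket{g}\bra{g}$, so our lower bounds hold for all versions. Statements of optimality refer to the set of all smeared states.

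A further difficulty is that the model allows $g$ to be any normalised function. For position this causes no trouble, because the measured distribution is a convolution and the variances add. Angular momentum is quadratic in position and momentum, so its variance involves third and fourth moments of $g$, with terms of either sign. A squeezed or non-Gaussian background might then produce less noise than an isotropic Gaussian one. We will see that this does happen, but only at very large angular momentum.

\section{Recap of Angular Momentum in the Smeared-Space Model}\label{S3}

In the separable formulation \cite{LML}, the position and momentum observables are $\hat X_i=\hat Q_i+\hat Q'_i$ and $\hat P_i=\hat\Pi_i+\hat\Pi'_i$. Unprimed operators act on the matter factor and primed operators on the geometry factor, with
\begin{equation}
[\hat Q_i,\hat\Pi_j]=i\hbar\,\delta_{ij}\,,\qquad[\hat Q'_i,\hat\Pi'_j]=i\beta\,\delta_{ij}\,.
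\end{equation}
The angular momentum is $\hat L_i=\epsilon_{ijk}\hat X_j\hat P_k$. We introduce dimensionless canonical pairs, written without hats, by
\begin{equation}
\hat Q_i=\kappa\sqrt\hbar\,x_i\,,\quad\hat\Pi_i=\frac{\sqrt\hbar}{\kappa}\,p_i\,,\quad
\hat Q'_i=\kappa\sqrt\beta\,x'_i\,,\quad\hat\Pi'_i=\frac{\sqrt\beta}{\kappa}\,p'_i\,,
\end{equation}
where $\kappa>0$ has the appropriate dimensions. Then
\begin{equation}\label{L}
\hat L_i/\hbar=\epsilon_{ijk}(x_j+\sqrt\delta\,x'_j)(p_k+\sqrt\delta\,p'_k)=l_i+\delta\,l'_i+\sqrt\delta\,K_i\,,
\end{equation}
with $l_i=\epsilon_{ijk}x_jp_k$, $l'_i=\epsilon_{ijk}x'_jp'_k$ and $K_i=\epsilon_{ijk}(x_jp'_k+x'_jp_k)$. After division by $\sqrt{1+\delta}$, the combinations in brackets are the output quadratures of a beam splitter of transmissivity $1/(1+\delta)$. Hence $\hat L_i$ is unitarily equivalent to $(\hbar+\beta)l_i$ and has spectrum $(\hbar+\beta)\mathbb Z$.

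We write $a_i=(x_i+ip_i)/\sqrt2$ and $a_\pm=(a_1\mp ia_2)/\sqrt2$, with number operators $n_i$ and $n_\pm$, so that
\begin{equation}\label{circ}
l_z=n_+-n_-\,,\qquad n_1+n_2=n_++n_-\,.
\end{equation}
For an integer $n\geq0$, the circular state $\ket{\pm n}$ has $n$ quanta in the mode $a_\pm$ and none in the others. Its wave function is proportional to $(x_1\pm ix_2)^ne^{-|\vec x|^2/2}$.

Throughout, the state is a product $\rho\otimes\rho'$ with finite fourth moments, meaning that the square of the total number operator has finite expectation in each factor. The lower bounds allow $\rho$ to be mixed and, in Section \ref{S5}, allow $\rho'$ to be mixed as well. All states used to prove optimality are pure products $\ket\psi\otimes\ket g$.

\section{Angular Momentum with Isotropic Smearing}\label{S4}

\subsection{A Simple Variance Formula}

Let $g$ be spherically symmetric. Then $l'_i\ket g=0$, the first moments vanish, and
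\begin{equation}
\av{\hat Q'_i\hat Q'_j}=\sigma_g^2\delta_{ij}\,,\quad\av{\hat\Pi'_i\hat\Pi'_j}=\tilde\sigma_g^2\delta_{ij}\,,\quad
\av{\hat Q'_i\hat\Pi'_j}=\left(\gamma_g+\tfrac{i}{2}\beta\right)\delta_{ij}\,,
\end{equation}
with $\gamma_g$ real. We define
\begin{equation}
\beta_g:=2\sqrt{\sigma_g^2\tilde\sigma_g^2-\gamma_g^2}\,,\qquad\nu:=\beta_g/\beta\,.
\end{equation}
Applying the same ${\rm SL}(2,\mathbb R)$ transformation to all six canonical pairs leaves $l_i$, $l'_i$ and $K_i$ unchanged. We use this freedom to arrange that $\av{x_i'^2}=\av{p_i'^2}=\nu/2$ and $\av{x'_ip'_i}=i/2$ for each $i$. Since $\av{n'_i}=(\nu-1)/2$, we have $\beta_g\geq\beta$, with equality exactly when $g$ is Gaussian, possibly with a complex width.

The operator $K_z$ is linear in the primed variables, so it has zero mean and is uncorrelated with $l_z$. In
\begin{equation}
K_z=(x_1p'_2-p_1x'_2)-(x_2p'_1-p_2x'_1)
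\end{equation}
the two brackets are also uncorrelated. The mean square of the first is $\frac\nu2\av{x_1^2+p_1^2}+\frac i2\av{[x_1,p_1]}=\nu\av{n_1}+\frac12(\nu-1)$, and similarly for the second. Therefore $\av{\hat L_z}=\hbar\av{l_z}$ and
\begin{equation}\label{isovar}
(\Delta L_z)^2=\hbar^2\Var(l_z)+\hbar\beta_g\av{n_1+n_2}+\hbar(\beta_g-\beta)\,.
\end{equation}
The formulae for the other components follow by cyclic permutation.

\subsection{Optimal GURs and the Minimum Uncertainty}

Let $\theta$ be the fractional part of $|\av{l_z}|$. Since $l_z$ takes integer values, $\Var(l_z)\geq\theta(1-\theta)$. Equations (\ref{circ}) and (\ref{isovar}) then give
\begin{equation}\label{single}
(\Delta L_z)^2\geq\hbar^2\theta(1-\theta)+\beta_g|\av{\hat L_z}|+\hbar(\beta_g-\beta)\,.
\end{equation}
For two components, we apply the Cauchy--Schwarz inequality to the three non-negative terms in each variance:
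\begin{equation}
\Delta L_x\Delta L_y\geq\hbar^2\sqrt{\Var(l_x)\Var(l_y)}+\hbar\beta_g\sqrt{\av{n_1}\av{n_2}}+\hbar(\beta_g-\beta)\,.
\end{equation}
Each square root is at least $|\av{l_z}|/2$. For the first this is Robertson's inequality, and for the second it follows from $\av{l_z}=2\,{\rm Im}\av{a_1^\dagger a_2}$. This proves (\ref{product}). Choosing the $z$-axis along the mean angular momentum and combining (\ref{product}) with (\ref{single}), we also obtain
\begin{equation}\label{sum}
\sum_i(\Delta L_i)^2\geq\hbar^2\theta(1-\theta)+(\hbar+2\beta_g)\,|\av{\hat{\vec L}}|+3\hbar(\beta_g-\beta)\,.
\end{equation}

Now take $\ket\psi=\sqrt{1-\theta}\ket n+\sqrt\theta\ket{n+1}$ with $n\geq0$. This state has $\av{l_z}=n+\theta$, $\Var(l_z)=\theta(1-\theta)$, $\av{l_x}=\av{l_y}=\av{n_3}=0$, and
\begin{equation}
\Var(l_x)=\Var(l_y)=\av{n_1}=\av{n_2}=\tfrac12(n+\theta)\,.
\end{equation}
Hence (\ref{product}), (\ref{single}) and (\ref{sum}) are saturated simultaneously, for every isotropic $g$ and every value of the mean. In particular, the Robertson bound in (\ref{schematic}) can be attained with an isotropic $g$ only if it is Gaussian.

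Setting $n=\theta=0$ gives the exact minimum uncertainty,
\begin{equation}\label{minimum}
\min_\psi\Delta L_i=\sqrt{\hbar(\beta_g-\beta)}\,.
\end{equation}
For example, an exponential smearing function $e^{-|\vec r|/b}$ has $\sigma_g=b$, $\tilde\sigma_g=\beta/(\sqrt3\,b)$ and $\gamma_g=0$, so the minimum variance is $(2/\sqrt3-1)\hbar\beta$.

For Gaussian smearing, all three components annihilate $\ket0\otimes\ket g$. If $g$ is real, the matter state has width $\sqrt{\hbar\sigma_g/2\tilde\sigma_g}$, so it is the same state that optimises the position--momentum GUR of \cite{Lake2019,LML}. The composite state is unchanged by a projective measurement of $\hat L_i$, and by a re-smearing that replaces its second factor with a new copy of $\ket g$. Thus the expected bound $\Delta L_i\gtrsim\beta$ fails for the standard smearing function of the model.

\section{Angular Momentum with Arbitrary Smearing}\label{S5}

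We now let $\rho'$ be arbitrary and assume $\delta\leq1/100$. We first compare the background with a Gaussian one and then compare the matter state with a state of a plane rotor. This leaves a few inequalities between real numbers, from which all three main results follow.

\subsection{Comparison with a Gaussian Background}\label{S5.1}

Only the transverse modes enter $\hat L_z$, so we trace out the third mode of each factor. Write $a_\pm=(x_\pm+ip_\pm)/\sqrt2$ and $R=(x_+,p_+,x_-,p_-)^T$, and define $R'$ in the same way. Then $[R_a,R_b]=i\Omega_{ab}$, where $\Omega$ is the standard symplectic matrix, and
\begin{equation}\label{quad}
l_z=\tfrac12R^TCR\,,\qquad\hat L_z/\hbar=\tfrac12(R+\sqrt\delta R')^TC(R+\sqrt\delta R')\,,
\end{equation}
with $C=\diag(1,1,-1,-1)$. Note that $C$ commutes with $\Omega$. Opposite displacements of $R$ and $\sqrt\delta R'$ preserve both $\hat L_z$ and the product form of the state, so we may assume $\av{R'}=0$. By a reflection, we may also assume $\av{\hat L_z}\geq0$. We set
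\begin{equation}
T=\frac{(\Delta L_z)^2}{\hbar^2}\,,\quad k=\frac{\av{\hat L_z}}{\hbar}\,,\quad v=\Var(l_z)\,,\quad\lambda=\av{l_z}\,,\quad m=\av R\,,
\end{equation}
and denote the symmetrised covariance matrices of $R$ and $R'$ by $V$ and $V'$.

Following the orthogonal decomposition used for functions of independent random variables \cite{Hoeffding}, we write
\begin{equation}
\hat L_z/\hbar=l_z+J+\sqrt\delta\,(R-m)^TCR'\,,\qquad J:=\delta\,l'_z+\sqrt\delta\,m^TCR'\,.
\end{equation}
The first two terms act on different factors and the third has zero expectation in either factor, so all three are uncorrelated. The ordered second moments of $R-m$ and $R'$ are $V+\frac i2\Omega$ and $V'+\frac i2\Omega$. Hence
\begin{equation}\label{exact}
T=v+\Var(J)+\delta\,[\tr(CVCV')-1]\,,\qquad k=\lambda+\tfrac12\delta\tr(CV')\,.
\end{equation}

All dependence on the higher moments of $\rho'$ is contained in $\Var(J)$. Since $\av{R'}=0$, we have $\av{[J,\zeta^TR']}=i\sqrt\delta\,h^T\Omega\zeta$ for every real vector $\zeta$, where $h=Cm$. Robertson's inequality with $\zeta=V'^{-1}\Omega^Th$ gives
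\begin{equation}
\Var(J)\geq\tfrac14\delta\,h^T\Omega V'^{-1}\Omega^Th\,.
\end{equation}
In Appendix \ref{A1} we construct the covariance matrix $G$ of a pure Gaussian state such that
\begin{equation}\label{Gprop}
G\leq V'\,,\qquad h^TGh=\tfrac14h^T\Omega V'^{-1}\Omega^Th\,.
\end{equation}
It follows that
\begin{equation}\label{compare}
T\geq v+\delta\av{R^TCGCR-1}+u\,,\qquad u:=\delta\tr[CVC(V'-G)]\geq0\,.
\end{equation}
We also show there that a linear canonical transformation, applied to both $R$ and $R'$ and preserving (\ref{quad}), brings $G$ to the form
\begin{equation}\label{normal}
G=\tfrac12\diag(e^{-2r},e^{2r},e^{-2r'},e^{2r'})\,,\qquad r,r'\geq0\,.
\end{equation}
In these variables $R^TCGCR-1=N_r(a_+)+N_{r'}(a_-)$, where
\begin{align}\label{Nr}
N_r(a)&=\tfrac12\left(e^{-2r}x^2+e^{2r}p^2-1\right)\nonumber\\
&=\left(a^\dagger a+\tfrac12\right)\cosh2r-\tfrac12\left(a^2+a^{\dagger2}\right)\sinh2r-\tfrac12
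\end{align}
is the non-negative number operator of a squeezed mode. Thus, with $w:=\av{N_r(a_+)}$,
\begin{equation}\label{I1}
T\geq v+\delta w+u\,.
\end{equation}

We must also control the angular momentum carried by the background, which is the second term of $k$ in (\ref{exact}). For this we use the inequality
\begin{equation}\label{squeeze}
\zeta^TV\zeta\geq\frac{|\zeta^TC\zeta|}{30\sqrt{1+v}}\qquad(\zeta\in\mathbb R^4)\,,
\end{equation}
proved in Appendix \ref{A2}. It says that a state with fairly sharp angular momentum cannot be strongly squeezed in a circular mode. Writing $V'-G$ as a sum of positive matrices of rank one, we obtain $u\geq\delta\,|\tr C(V'-G)|/(30\sqrt{1+v})$. Moreover, $\frac12\tr(CG)=\sinh^2r-\sinh^2r'$. With $S:=\sinh^2r$, this gives
\begin{equation}\label{I2}
k\leq\lambda+\delta S+15u\sqrt{1+v}\,.
\end{equation}
Finally, $w+\frac12\geq\frac12e^{2r}\Var(p_+)\geq2S\Var(p_+)$, so (\ref{squeeze}) implies
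\begin{equation}\label{I3}
S\leq15\sqrt{1+v}\left(w+\tfrac12\right).
\end{equation}

Equation (\ref{compare}) already determines which smeared states are eigenstates of $\hat L_z$. If $T=0$, both squeezed number operators have zero mean, so the matter state is a product of squeezed vacua. Its variance $v=\frac12(\sinh^22r+\sinh^22r')$ vanishes only for $r=r'=0$. Then $u=0$ forces $V'=G$, so the background is also in the vacuum. Undoing the transformations, we find that the two transverse states are the {\it same} axially symmetric Gaussian in dimensionless variables, up to the compensating displacements. Conversely, every such pair is annihilated by $\hat L_z$. No smeared state is an eigenstate with nonzero eigenvalue.

\subsection{Comparison with a Plane Rotor}\label{S5.2}

Let $\chi_{nj}\geq0$ be the square root of the probability that $n_+=n$ and $n_-=j$ in the matter state. Define a vector-valued function $\Phi=(\Phi_j)_{j\geq0}$ on the circle by
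\begin{equation}
\Phi_j(\phi)=\sum_{n\geq0}\chi_{nj}\,e^{i(n-j)\phi}\,.
\end{equation}
All integrals on the circle use the measure ${\rm d}\phi/2\pi$. Then $\Phi$ is normalised, and $\ell=-i\,{\rm d}/{\rm d}\phi$ has mean $\lambda$ and variance $v$ in this state. Put
\begin{align}
c&=\av{\Phi,\cos2\phi\,\Phi}=\sum_{n,j}\chi_{nj}\chi_{n+2,j}\,,\qquad s=\sqrt{1-c^2}\,,\\
\varepsilon&=|\av{(\ell-\lambda)\Phi,\cos2\phi\,\Phi}|=\Big|\sum_{n,j}(n-j+1-\lambda)\chi_{nj}\chi_{n+2,j}\Big|\,.
\end{align}
Positivity of $\rho$, together with $\sqrt{(n+1)(n+2)}\leq n+\frac32$, gives
\begin{equation}
|\av{a_+^2}|\leq\sum_{n,j}\left(n+\tfrac32\right)\chi_{nj}\chi_{n+2,j}\leq\left(\lambda+\tfrac12\right)c+\varepsilon+\av{n_-}\,.
\end{equation}
We insert this and $\av{n_+}=\lambda+\av{n_-}$ into (\ref{Nr}). The coefficient of $\av{n_-}$ is positive, so this term may be dropped. The coefficient $\cosh2r-c\sinh2r$ of $\lambda+\frac12$ is also positive. By (\ref{I2}), we may therefore replace $\lambda+\frac12$ by the number
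\begin{equation}\label{Edef}
E:=k+\tfrac12-\delta S-15u\sqrt{1+v}\,.
\end{equation}
The result is
\begin{equation}\label{I4}
w+\tfrac12\geq E\cosh2r-\mu\sinh2r\,,\qquad\mu:=Ec+\varepsilon\,.
\end{equation}
For $E\geq0$ this implies
\begin{equation}\label{I5}
\left(w+\tfrac12\right)^2\geq E^2-\mu^2\,,
\end{equation}
trivially if $\mu\geq E$, and otherwise by minimising over $r$.

The numbers $c$ and $\varepsilon$ are limited by $v$. The Cauchy--Schwarz inequality gives $\varepsilon^2\leq v(\av{\cos^22\phi}-c^2)$. Robertson's inequality for $\ell$ and $\sin2\phi$, as in \cite{CN}, gives $c^2\leq v\av{\sin^22\phi}$. Adding these, we find
\begin{equation}\label{I6}
\varepsilon^2+(1+v)c^2\leq v\,,\qquad\text{and hence}\qquad\mu^2\leq v\left(\frac{E^2}{1+v}+1\right),
\end{equation}
by a further use of Cauchy--Schwarz.

To state the last constraint, define
\begin{equation}\label{Fdef}
F(y):=\inf_f\left\{\int f'^2+y\sqrt{1-\Big(\int f^2\cos2\phi\Big)^2}\right\},\qquad y\geq0\,,
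\end{equation}
where $f$ runs over real periodic functions with $\int f^2=1$. Appendix \ref{AppB} shows that this agrees with (\ref{Mathieu}) and that
\begin{equation}\label{Fprops}
F(y)=y\quad(y\leq4)\,,\qquad3(y/2)^{2/3}-1\leq F(y)\leq\min\{y,\,3(y/2)^{2/3}\}\,.
\end{equation}
The function $f(\phi)=\|\Phi(\phi)\|$ satisfies $|f'|\leq\|(\ell-\lambda)\Phi\|$ almost everywhere, so $\int f'^2\leq v$. Therefore
\begin{equation}\label{I7}
v+ys\geq F(y)\qquad\text{for all }y\geq0\,.
\end{equation}

\subsection{The Square-Root Law}\label{S5.3}

Suppose that $k\leq4/\delta-8$ and, contrary to (\ref{sqrtlaw}), that $T<\delta k$. Then $v<4$, so $15\sqrt{1+v}<34$. Equations (\ref{I1}) and (\ref{Edef}), with $34\delta<1$, give
\begin{equation}\label{contra}
v+\delta w<\delta\left(E-\tfrac12\right)+\delta^2S\,.
\end{equation}
By (\ref{I3}), $\delta S\leq w+17\delta$, so $v<\delta(E-\frac12+17\delta)$. Since also $E\leq k+\frac12$, the number $b:=\delta(E-\delta/2)$ satisfies
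\begin{equation}
v+0.3\,\delta<b\leq4-7\delta\,.
\end{equation}
We claim that
\begin{equation}\label{claim}
(\delta\mu)^2\leq v(2b-v)\,.
\end{equation}

First let $v\leq2$. Equation (\ref{I7}) with $y=4$ gives $s\geq1-v/4$, that is, $c\leq c_1:=\frac14\sqrt{v(8-v)}$. Also $\varepsilon\leq\sqrt v\leq4c_1/\sqrt6$. Hence $\delta\mu\leq(b+2\delta)c_1$, and it is enough to show that
\begin{equation}\label{enough}
(b+2\delta)^2\leq16\,\frac{2b-v}{8-v}\,.
\end{equation}
The right-hand side decreases with $v$, so we need only check $v=\min\{b,2\}$. If $b\leq2$, then $b>0.3\,\delta$ gives
\begin{equation}
\frac{(b+2\delta)^2}{b}\leq b+18\delta\leq2+\frac b4\leq\frac{16}{8-b}\,,
\end{equation}
as required. If $b\geq2$, then (\ref{enough}) at $v=2$ reads $(b+2\delta)^2\leq\frac{16}3(b-1)$. This holds at $b=2$. At $b=4-7\delta$ it becomes $25\delta\leq8/3$, which also holds. By convexity, it holds between these values.

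Next let $v>2$, so that $2<v<b<4$. From (\ref{I6}),
\begin{equation}
(\delta\mu)^2\leq v\left[\frac{b^2}{1+v}+3\delta^2\right].
\end{equation}
The function $b^2/(1+v)+v-2b$ is convex in $v$. Its values at $v=2$ and $v=b$ are $\frac13(b-3)^2-1$ and $-b/(1+b)$, both of which are at most $-2/3$. This completes the proof of (\ref{claim}).

It follows that $b\cosh2r-\delta\mu\sinh2r\geq\sqrt{b^2-(\delta\mu)^2}\geq b-v$. Multiplying (\ref{I4}) by $\delta$, we obtain
\begin{equation}
\delta\left(w+\tfrac12\right)\geq b-v+\tfrac12\delta^2\cosh2r=\delta E+\delta^2S-v\,,
\end{equation}
which contradicts (\ref{contra}). This proves (\ref{sqrtlaw}). By (\ref{isovar}), equality holds for circular states with isotropic Gaussian smearing.

\subsection{The Cube-Root Law}\label{S5.4}

Equation (\ref{cubelaw}) is equivalent to $\delta k\leq Y(T+(1+\delta)^2)$, where $Y(t)=2(t/3)^{3/2}$. Put
\begin{equation}
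A=1+v\,,\qquad B=\delta\left(w+\tfrac12\right),\qquad y_0=\delta E+\delta^2S\,.
\end{equation}
By (\ref{I1}) and (\ref{Edef}),
\begin{equation}
T+(1+\delta)^2\geq A+B+3\delta^2+u\,,\qquad\delta k\leq y_0+15\delta u\sqrt A\,.
\end{equation}
For $t\geq A$ we have $Y'(t)\geq\sqrt{A/3}\geq15\delta\sqrt A$, which accounts for the terms in $u$. It therefore suffices to prove
\begin{equation}\label{y0}
y_0\leq Y(A+B+3\delta^2)\,.
\end{equation}

If $E\leq2A$, then (\ref{I3}) gives $y_0\leq2\delta A+15\delta B\sqrt A\leq17\delta(A+B)^{3/2}$. This implies (\ref{y0}), because $17\delta<2/3^{3/2}$.

If $E>2A$, then (\ref{I6}) gives
\begin{equation}
E^2-\mu^2\geq\frac{E^2}{A}-A\geq\frac{3E^2}{4A}\,,\qquad\text{so that}\qquad E-\mu\geq\frac{3E}{8A}\,.
\end{equation}
Equation (\ref{I5}) now yields $(\delta E)^2\leq AB^2+\delta^2A^2$. Equation (\ref{I4}) yields $w+\frac12\geq2S(E-\mu)$, so $\delta^2S\leq4\delta AB/(3E)\leq\frac23\delta B$. Using $AB^2\leq\frac4{27}(A+B)^3$, we conclude that
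\begin{align}
y_0^2&\leq AB^2+\delta^2\left(A^2+\tfrac83AB+\tfrac49B^2\right)\nonumber\\
&\leq\tfrac4{27}(A+B)^3+\tfrac43\delta^2(A+B)^2\leq\tfrac4{27}(A+B+3\delta^2)^3\,.
\end{align}
This is (\ref{y0}), and (\ref{cubelaw}) is proved.

To show that it is asymptotically attained, fix $\delta$ and put all modes except $a_+$ and $a'_+$ in the vacuum. We omit the subscript $+$. For large $\xi>0$, set $\tau=(\delta\xi^2/4)^{2/3}$ and let $\ket{\Gamma}$ be the product of real centred Gaussians with
\begin{equation}
\av{p^2}=\frac{\xi^2}{4\tau}\,,\qquad\av{p'^2}=\frac{\delta\xi^2}{4\tau}\,.
\end{equation}
Our trial state is the product state $U\ket\Gamma$, where $U=e^{i(p^3/6\xi-\xi p)}\otimes e^{i\sqrt\delta\,p'^3/6\xi}$. Conjugation by $U$ fixes $p$ and $p'$ and sends $x+\sqrt\delta\,x'$ to $\xi+D$, with
\begin{equation}
D=x+\sqrt\delta\,x'-\frac{p^2+\delta p'^2}{2\xi}\,.
\end{equation}
Thus, on the states considered,
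\begin{equation}
U^\dagger\hat L_zU/\hbar=\tfrac12(\xi^2-1-\delta)+\xi x+\xi\sqrt\delta\,x'+\sqrt\delta\,pp'+\tfrac12D^2\,.
\end{equation}
The three middle terms are uncorrelated in $\ket\Gamma$, and each has mean zero and variance $\tau$. The widths of $x$ and $x'$ scale as $\xi^{-1/3}$ and those of $p$ and $p'$ as $\xi^{1/3}$, so $\|D^2\Gamma\|=O(\xi^{-2/3})$. Hence $k=\xi^2/2+O(1)$ and $\sqrt T=\sqrt{3\tau}+O(\xi^{-2/3})$. Together with (\ref{cubelaw}), this proves that, for fixed $\hbar$ and $\beta$,
\begin{equation}\label{asymp}
\mathcal V(L)=3\left(\frac{\hbar\beta L}{2}\right)^{2/3}+O(1)\qquad\text{as }L\to\infty\,.
\end{equation}

\subsection{The Optimal GUR and the Critical Angular Momentum}\label{S5.5}

We first show that every state satisfies
\begin{equation}\label{lower}
T\geq(1-50\delta)F(y)\,,\qquad y:=\delta k\,.
\end{equation}
It is immediate from (\ref{Fdef}) that $F$ is non-decreasing and that $F(ty)\geq tF(y)$ for $0\leq t\leq1$. For $y\leq3$, Equation (\ref{lower}) follows from (\ref{sqrtlaw}). We may therefore assume $y\geq3$, so that $F(y)\geq3$, and also $T\leq F(y)$. Equations (\ref{I1}), (\ref{I3}) and (\ref{Edef}) give
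\begin{equation}
y-\delta E\leq15\delta\sqrt{1+T}\left(T+\tfrac12\delta\right)\leq46\,\delta y\,,
\end{equation}
where we used $1+T\leq\frac43F(y)$ and $F(y)^{3/2}\leq3^{3/2}y/2$. In particular, $E>0$.

By (\ref{I6}) we have $\varepsilon\leq s\sqrt v$, so (\ref{I5}) implies $(w+\frac12)^2\geq(Es-\sqrt v)^2-2v$. Hence $Es\leq w+\frac12+3\sqrt v$. Applying (\ref{I7}) at the argument $\delta E$, we obtain
\begin{equation}
(1-46\delta)F(y)\leq F(\delta E)\leq T+\tfrac12\delta+3\delta\sqrt T\leq T+2\delta F(y)\,.
\end{equation}
This proves (\ref{lower}), and with it the lower bound in (\ref{optimal}).

For the upper bound, let $L=n\hbar$ and $y=\delta n$. If $y\leq4$, the circular state $\ket n$ with isotropic Gaussian smearing has $T=y=F(y)$. Suppose, then, that $y>4$. In (\ref{Fdef}) we may restrict to trigonometric polynomials $f=\sum_jf_je^{ij\phi}$, by density. We may further assume $f_j=f_{-j}\geq0$, since replacing each coefficient by its modulus does not increase the functional. Take
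\begin{equation}
\ket\psi=\sum_jf_j\ket{n+j}\,,\qquad v=\sum_jj^2f_j^2\,,\qquad c=\sum_jf_jf_{j+2}\,,
\end{equation}
and let $g$ be the centred Gaussian with covariance matrix (\ref{normal}) and $r'=0$. Then $k=n+\delta\sinh^2r\geq n$. The odd moments of $g$ vanish and $\Var(l'_z)=\frac12\sinh^22r$, so (\ref{exact}) becomes
\begin{equation}\label{trial}
T=v+\delta\av{N_r(a_+)+n_-}+\tfrac12\delta^2\sinh^22r\,.
\end{equation}
Here $\av{n_+}=n+\av{n_-}$, and
\begin{equation}\label{trialmom}
\av{n_-}\leq\frac{v}{4n}\,,\qquad\av{a_+^2}\geq\sum_j(n+j+1)f_jf_{j+2}=nc\,.
\end{equation}
The first estimate uses $|j|-n\leq j^2/4n$. In the second, the terms with $n+j<0$ are non-positive, and the last equality follows from the symmetry $j\mapsto-j-2$.

Choose $f$ so that $v+ys$ is close to $F(y)$. We may then assume $v\leq2y$, which gives $\av{n_-}\leq\delta/2$. Choose also $\tanh2r=c$. Equations (\ref{Nr}) and (\ref{trialmom}) give $\av{N_r(a_+)+n_-}\leq ns+1/s$. Since $s^{-2}\leq1+v$ (Appendix \ref{AppB}), we find
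\begin{equation}
T\leq v+ys+\delta\sqrt{1+v}+\tfrac12\delta^2v\,.
\end{equation}
Letting $v+ys\to F(y)$ and using $F(y)\geq4$ gives $\mathcal V(L)\leq(1+\delta)\hbar^2F(y)$. This completes the proof of (\ref{optimal}).

The same states show that the range of (\ref{sqrtlaw}) is optimal. Keep only the coefficients $f_0$ and $f_{\pm2}=\alpha f_0$, with $\alpha=\delta nr/4$ and $r$ small. Then $v=8\alpha^2+O(r^4)$, $c=2\alpha+O(r^3)$ and $\av{n_-}=0$. Equations (\ref{trial}) and (\ref{trialmom}) give
\begin{equation}
T\leq\delta n+\delta r^2\left(2n+1+2\delta-\tfrac12\delta n^2\right)+O(r^4)\,.
\end{equation}
The bracket is negative for $n\geq4/\delta+1$. Thus, for positive integers $n$,
\begin{equation}\label{threshold}
\mathcal V(n\hbar)=n\hbar\beta\quad\text{if }\ n\leq\frac{4\hbar}\beta-8\,,\qquad
\mathcal V(n\hbar)<n\hbar\beta\quad\text{if }\ n\geq\frac{4\hbar}\beta+1\,.
\end{equation}

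\section{Discussion}\label{S6}

\subsection{Conclusions}

We have replaced the schematic orbital GUR of \cite{LML} with explicit and optimal relations. For isotropic smearing, the background enters only through $\beta_g$, and the bounds (\ref{product}), (\ref{single}) and (\ref{sum}) are attained at every value of the mean angular momentum. Equation (\ref{minimum}) answers the question of a minimum uncertainty for such backgrounds. It exists exactly when the smearing is non-Gaussian, and its natural scale is $\sqrt{\hbar\beta}$.

For arbitrary smearing, the universal limit depends on the mean angular momentum. Equations (\ref{sqrtlaw}) and (\ref{cubelaw}) show that
\begin{equation}
|\av{\hat L_z}|\geq\hbar\quad\Longrightarrow\quad\Delta L_z\geq\sqrt{\hbar\beta}\simeq3\times10^{-31}\hbar\,.
\end{equation}
Below the critical value $4\hbar^2/\beta\simeq4\times10^{61}\hbar$, circular states on an isotropic Gaussian background minimise the variance. Above it they are beaten by states on anisotropic backgrounds, and the growth of the least uncertainty slows from $L^{1/2}$ to $L^{1/3}$. These backgrounds are adapted to the value of $L$. For a fixed isotropic $g$, the square-root growth in (\ref{single}) continues indefinitely.

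The results do not depend on the gravitational interpretation. Putting the modes $a_-$ and $a'_-$ in the vacuum turns $\hat L_z/(\hbar+\beta)$ into the photon number $N$ at one output of a beam splitter of transmissivity $\eta=1/(1+\delta)\geq100/101$. For example, (\ref{cubelaw}) states that $\Var(N)+1\geq3[\eta(1-\eta)\av N/2]^{2/3}$ for any two independent inputs with finite fourth moments.

\subsection{Future Work}

Three questions lie outside the present analysis.
\begin{itemize}
\item We treated the orbital motion of one particle. The corresponding bounds for total angular momentum, including spin, and for several particles remain to be found.
\item We found the optimum for each isotropic $g$, and the optimum over all $g$, but not the optimum for each prescribed anisotropic $g$. The identity (\ref{exact}) is a natural starting point.
\item Section \ref{S5} assumes $\beta\leq\hbar/100$. This amply covers the smeared-space model, but not the case $\beta=\hbar$ that describes material reference frames in \cite{Erlangen}. Equation (\ref{cubelaw}) is symmetric in $\hbar$ and $\beta$, and it would be interesting to know whether it holds for every ratio.
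\end{itemize}

\appendix

\section{Subtleties with Covariance Matrices}\label{AppA}

In this appendix we prove the three facts used in Section \ref{S5.1}, namely (\ref{Gprop}), (\ref{normal}) and (\ref{squeeze}).

\subsection{The Comparison State and its Normal Form}\label{A1}

By Williamson's theorem and the uncertainty principle \cite{Williamson,SMD}, every two-mode covariance matrix can be written as $V'=\frac12M_0\mathcal DM_0^T$, where $M_0\Omega M_0^T=\Omega$ and $\mathcal D=\diag(\nu_1,\nu_1,\nu_2,\nu_2)$ with $\nu_1,\nu_2\geq1$. Absorbing a rotation of each mode into $M_0$, we may assume that $M_0^Th=(h_1,0,h_2,0)^T$. Define
\begin{equation}
G=\tfrac12M_0\diag(\nu_1^{-1},\nu_1,\nu_2^{-1},\nu_2)M_0^T\,.
\end{equation}
Then $G\leq V'$, and $G=\frac12MM^T$ with $M$ symplectic, so $G$ describes a pure Gaussian state. Since $\Omega V'^{-1}\Omega^T=2M_0\mathcal D^{-1}M_0^T$, both sides of the equality in (\ref{Gprop}) are equal to $\frac12(h_1^2/\nu_1+h_2^2/\nu_2)$.

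The matrix $\tilde C=M^TCM$ is symmetric and symplectic, with signature $(2,2)$. If $\zeta$ is a unit eigenvector with eigenvalue $t$, then $\tilde C\Omega\tilde C=\Omega$ shows that $-\Omega\zeta$ is an orthogonal unit eigenvector with eigenvalue $1/t$. The orthogonal complement of this pair is invariant under both $\tilde C$ and $\Omega$, so we may repeat the argument there. This gives an orthogonal symplectic matrix $O$ with
\begin{equation}
O^T\tilde CO=\diag(e^{-2r},e^{2r},-e^{-2r'},-e^{2r'})\,,\qquad r,r'\geq0\,.
\end{equation}
The symplectic matrix $M_1=MO\diag(e^r,e^{-r},e^{r'},e^{-r'})$ satisfies $M_1^TCM_1=C$. In the variables $M_1^{-1}R$ and $M_1^{-1}R'$, Equation (\ref{quad}) is unchanged and $G$ takes the form (\ref{normal}).

\subsection{Angular Momentum Variance Limits Squeezing}\label{A2}

To prove (\ref{squeeze}), we may assume $\zeta^TC\zeta\neq0$ and purify the matter state to a vector $\psi$. Let $Z=\zeta^TR$ have mean $z_0$ and standard deviation $d$, and put
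\begin{equation}
t=(1+v)^{-1/2}\,,\qquad\psi_t=e^{itl_z}\psi\,,\qquad Z_t=e^{itl_z}Ze^{-itl_z}\,.
\end{equation}
A rotation through this angle changes the state only moderately:
\begin{equation}\label{overlap}
|\av{\psi,\psi_t}|\geq\av{\cos t(l_z-\lambda)}\geq1-\tfrac12t^2v\geq\tfrac12\,.
\end{equation}

On the other hand, $Z_t=Z\cos t+\zeta^T\Omega CR\sin t$, so $[Z,Z_t]=\pm i\omega$ with $\omega=|\zeta^TC\zeta|\sin t$. Thus $Z$ and $Z_t$ are conjugate quadratures. Their spectral representations are related by a Fourier transform whose kernel has modulus $(2\pi\omega)^{-1/2}$. Let $\psi(z)$ be the wave function in the $Z$-representation, with values in the Hilbert space of the remaining degrees of freedom. By Cauchy--Schwarz, as in the usual proof of Carlson's inequality,
\begin{equation}
\left(\int\|\psi(z)\|\,{\rm d}z\right)^2\leq\int[d^2+(z-z_0)^2]\,\|\psi(z)\|^2{\rm d}z\int\frac{{\rm d}z}{d^2+(z-z_0)^2}=2\pi d\,.
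\end{equation}
The same bound holds for $\psi_t$ in the $Z_t$-representation. Hence $|\av{\psi,\psi_t}|\leq2\pi d/\sqrt{2\pi\omega}$, and comparison with (\ref{overlap}) gives $d^2\geq\omega/8\pi$. Since $\sin t\geq t\sin1$ and $\sin1/8\pi>1/30$, Equation (\ref{squeeze}) follows.

\section{Properties of the Crossover Function}\label{AppB}

In this appendix we derive (\ref{Mathieu}) and (\ref{Fprops}) from the definition (\ref{Fdef}). For a real normalised $f$, we write $v=\int f'^2$, $c=\int f^2\cos2\phi$ and $s=\sqrt{1-c^2}$.

First, $ys=\inf_{q\geq0}[\sqrt{y^2+4q^2}-2q|c|]$. A shift of $\phi$ by $\pi/2$ reverses the sign of $c$, so $\inf_f(v-2q|c|)=a_0(q)$. Exchanging the two infima gives (\ref{Mathieu}).

Next, integration by parts gives $c=-\int ff'\sin2\phi$, so $c^2\leq v\int f^2\sin^22\phi\leq vs^2$. Thus $s^{-2}\leq1+v$, and
\begin{equation}
v+ys\geq s^{-2}+ys-1\geq3(y/2)^{2/3}-1\,.
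\end{equation}
For the upper bounds, $f=1$ gives $F(y)\leq y$. Alternatively, let $f^2$ be a Gaussian probability density of variance $t^2$, wrapped around the circle. The Cauchy--Schwarz inequality, applied to the sum over translates, gives $v\leq1/4t^2$. Also $c=e^{-2t^2}$, so $s\leq2t$. Minimising $1/4t^2+2yt$ yields $F(y)\leq3(y/2)^{2/3}$.

Finally, replacing $f(\phi)^2$ by $\frac12[f(\phi)^2+f(\phi+\pi)^2]$ preserves $c$ and does not increase $v$. We may therefore assume that only even Fourier coefficients $f_j$ occur. With $P=|f_0|^2$, we have $v\geq4(1-P)$ and
\begin{equation}
|c|\leq2\sum_{j\geq0}|f_j||f_{j+2}|\leq2\sqrt{\frac{1+P}2}\sqrt{\frac{1-P}2}=\sqrt{1-P^2}\,.
\end{equation}
The last inequality is a form of the sharp number--angle relation for the discrete and chordal metrics in \cite{BKW}. It gives $s\geq P$, and hence $v\geq4(1-s)$. For $y\leq4$ it follows that $v+ys\geq y$, so $F(y)=y$.

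\end{document}
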